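\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\PB{\overline{B}}
\def\PP{\overline{P}}
\def\dn{^{\downarrow}}

\begin{document}

\title{The planar pure braid group, one generator at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mostovoy's minimal presentation for the planar pure braid group $\PP_n$. A complex with fundamental group $\PP_n$ is built from a contractible one by attaching a cylinder for each essential crossing type, and van Kampen's theorem produces exactly the required generators and relations. We also obtain closed formulas for the relations.
\end{abstract}

\subjclass[2020]{20F05, 20F36, 57M07}

\maketitle

\section{Introduction}

\subsection{Planar braids}
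The \emph{planar braid group}, or \emph{twin group} \cite{Kh}, is
$$\PB_n=\langle\, \sigma_1,\ldots,\sigma_{n-1} \mid \sigma_k^2=1,\ \ \sigma_k\sigma_l=\sigma_l\sigma_k \text{ for } |k-l|>1\,\rangle .$$
It acts on the orderings of $\{1,\ldots,n\}$, with $\sigma_k$ exchanging the entries in places $k$ and $k+1$. The elements that act trivially form the \emph{planar pure braid group} $\PP_n$.

This group is free for $n\leq 5$ and is a free product of free abelian groups for $n=6$ \cite{MR}, but $\PP_7$ is not a right-angled Artin group \cite{G3}. Its Betti numbers are due to Bj\"orner and Welker \cite{BW}, and its cohomology ring to Baryshnikov \cite{B}. A minimal presentation for every $n$ was found by Mostovoy \cite{M}. The purpose of this note is to simplify the proof of his theorem.

\subsection{Crossing types}
We follow the terminology of \cite{M}, but allow the strands to be labelled by any finite set $A$ of integers. A \emph{crossing type} on $A$ is a triple $I=(I_1,I_2,I_3)$ of disjoint sets with union $A$ and $|I_2|=2$. It records that the two strands of $I_2$ cross, with $I_1$ on their left and $I_3$ on their right. The type is \emph{essential} if the largest element of $I_2\cup I_3$ lies in $I_3$.

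A \emph{double crossing type} is a quintuple $J=(J_1,\ldots,J_5)$ of disjoint sets with union $A$ and $|J_2|=|J_4|=2$. Its two crossings have the types
$$J_{[1]}=(J_1,\,J_2,\,J_3\cup J_4\cup J_5),\qquad J_{[2]}=(J_1\cup J_2\cup J_3,\,J_4,\,J_5).$$
It is \emph{essential} if $\max(J_2\cup J_3)\in J_3$ and $\max(J_4\cup J_5)\in J_5$. Thus an essential double crossing type is the same thing as an essential crossing type $I=J_{[2]}$ on $A$ together with an essential crossing type $K=(J_1,J_2,J_3)$ on the set $I_1$.

\subsection{The presentation}

\begin{thm}[Mostovoy {\cite[Theorem 2]{M}}]\label{main}
There is a presentation of $\PP_n$ in which the generators are the essential crossing types on $\{1,\ldots,n\}$ and the relations are
$$[u_J\,J_{[1]}\,v_J^{-1},\ J_{[2]}]=1,$$
one for each essential double crossing type $J$. Here $u_J$ and $v_J$ are words in the generators other than $J_{[1]}$ and $J_{[2]}$.
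\end{thm}

We introduce the generators one at a time. When $I$ is introduced, the only new relations say that it commutes with the pure braids on the strands of $I_1$. Those braids are generated by the essential crossing types $K$ on $I_1$, so the relations are indexed by the pairs $(K,I)$, as required.

The proof in \cite{M} starts from a much larger Reidemeister--Schreier presentation. It removes the superfluous generators by a rewriting algorithm, shows in two stages that the superfluous relations follow from the others, and follows the algorithm to see which letters occur in $u_J$ and $v_J$. None of these steps is needed here. No superfluous generator or relation is ever introduced, and the condition on $u_J$ and $v_J$ comes from the same lemma as the presentation itself. The only outside tools are van Kampen's theorem and the fact that collapsing a contractible subcomplex preserves the homotopy type. After the proof we give closed formulas for $u_J$ and $v_J$, in place of the algorithm of \cite{M}, and we check that the presentation is minimal.

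Other routes to a minimal presentation pass through general theories. One is discrete Morse theory on the permutohedron \cite{SeW}. Another, mentioned in \cite{M}, is the theorem of Guba and Sapir \cite[Theorem~6.6]{GS}, which applies since $\PP_n$ is a diagram group \cite{G2,F}. We use neither.

Several of our ingredients are borrowed, although we prove what we need about them. The generators and the paths $t(z)$ are those of \cite{M}, and Lemmas~\ref{contractible} and~\ref{tail} are topological versions of two lemmas from that paper. The complex $X_A$ is well known (see \cite{Bj}) and is an example of a Squier complex. The work closest to ours in method is that of Genevois \cite{G1}, who defined the order $\prec$ on the hyperplanes of a Squier complex and cut along hyperplanes to split diagram groups as graphs of groups. What we add is the family of subcomplexes $X(S)$, for which these splittings give Theorem~\ref{main} directly.

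\section{The van Kampen presentations}

\subsection{Attaching a cylinder}\label{vk}
We use van Kampen's theorem in the following standard form; see \cite[\S1]{ScW}. Let $f_0,f_1\colon (Y,y)\to (Z,z)$ be cellular maps of connected based CW complexes, and glue the two ends of $Y\times[0,1]$ to $Z$ by these maps. The fundamental group of the result is obtained from $\pi_1(Z,z)$ by adding a generator $g$, the class of $y\times[0,1]$, and the relations
$$f_{0*}(\gamma)\,g=g\,f_{1*}(\gamma),$$
where $\gamma$ runs over any generating set of $\pi_1(Y,y)$.

\subsection{The complex of planar braids}
A \emph{cell} on $A$ is an ordered partition of $A$ into blocks of size one or two. The blocks of size two are its \emph{crossings}. We view a cell with $d$ crossings as a $d$-cube, whose facets are obtained by replacing one crossing $\{i,j\}$ with $ij$ or $ji$. These cubes form a complex $X_A$, whose vertices are the orderings of $A$; in particular, $X_\emptyset$ is a point. We write $A\dn$ for the decreasing ordering, and we orient each edge from $\cdots ji\cdots$ to $\cdots ij\cdots$, where $i<j$.

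An edge path from a given vertex is the same as a word in the $\sigma_k$, and it is a loop exactly when the word acts trivially. Removing a backtrack applies the relation $\sigma_k^2=1$, and moving across a square applies a commutation relation. Therefore
$$\pi_1X_{\{1,\ldots,n\}}=\PP_n.$$

Each crossing of a cell has a type, given by the letters to its left, in it, and to its right. Passing to a face does not change the types of the remaining crossings. Define a strict partial order on crossing types by
$$L\prec I\quad\text{if}\quad L_1\cup L_2\subseteq I_1.$$
In any cell, the types of the crossings increase from left to right.

If $A=B\sqcup C$, concatenation of cells identifies $X_B\times X_C$ with a subcomplex of $X_A$. Since being essential depends only on $I_2$ and $I_3$,
\begin{equation}\label{right}
\text{a crossing from the factor $X_C$ is essential in $X_A$ if and only if it is essential in $X_C$.}
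\end{equation}
A non-essential crossing from the factor $X_B$, on the other hand, may become essential in $X_A$.

\subsection{Cells without essential crossings}
Let $N_A\subseteq X_A$ be the subcomplex of cells with no essential crossings. It contains all the vertices.

\begin{lem}\label{contractible}
The complex $N_A$ is contractible.
\end{lem}

\begin{proof}
We use induction on $|A|$, starting with the point $N_\emptyset$. Let $m=\max A$. A cell of $N_A$ begins with a single letter $a$ or with a crossing $\{a,m\}$, and by \eqref{right} it continues with an arbitrary cell without essential crossings. So $N_A$ consists of the disjoint contractible subcomplexes $a\times N_{A\setminus\{a\}}$ and, for each $a\neq m$, a cylinder over $N_{A\setminus\{a,m\}}$ joining the subcomplex of $a$ to that of $m$. Collapse each of these subcomplexes to its own point. The result is a wedge of suspensions of contractible complexes, which is contractible.
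\end{proof}

For a set $S$ of essential crossing types on $A$, let $X(S)\subseteq X_A$ be the subcomplex of cells all of whose essential crossings have their types in $S$. Put
$$G(S)=\pi_1\bigl(X(S)/N_A\bigr).$$
By Lemma~\ref{contractible}, the quotient map identifies $\pi_1X(S)$ with $G(S)$. Every edge path $p$ in $X(S)$, whether a loop or not, has a class $[p]\in G(S)$, and these classes are compatible with enlarging $S$. For $I\in S$, we use the same letter $I$ for the class of the edge
$$e_I=I_1\dn\times I_2\times I_3\dn .$$

\begin{lem}\label{tail}
Let $A=B\sqcup C$, let $p$ be an edge path in $X_B$, and let $w,w'$ be orderings of $C$. If $p\times w$ lies in $X(S)$, then so does $p\times w'$, and $[p\times w]=[p\times w']$ in $G(S)$.
\end{lem}

\begin{proof}
Slide $w$ to $w'$ inside $N_C$. By \eqref{right}, the path stays in $X(S)$ and its endpoints stay in $N_A$.
\end{proof}

\subsection{Adding one crossing type}
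Call a set $S$ of essential crossing types \emph{closed} if, together with any $I$, it contains all essential $L\prec I$. A closed set remains closed when a maximal element is removed.

\begin{lem}\label{step}
Let $I$ be a maximal element of a closed set $S$, let $S'=S\setminus\{I\}$, and let $w$ be an ordering of $I_2\cup I_3$. Then $G(S)$ is obtained from $G(S')$ by adding the generator $I$ and the relations
$$[\gamma\times w]\cdot I=I\cdot[\gamma\times w],$$
where $\gamma$ runs over any set of edge loops that generates $\pi_1(X_{I_1},I_1\dn)$.
\end{lem}

\begin{proof}
A cell with a crossing of type $I$ has the form $c\times I_2\times c'$, where $c$ is a cell on $I_1$ and $c'$ is a cell on $I_3$. The crossings from $c$ have types $\prec I$, and these belong to $S$ whenever they are essential. The crossings from $c'$ have types $\succ I$, and these never belong to $S$. By \eqref{right}, the cell therefore lies in $X(S)$ if and only if $c'$ lies in $N_{I_3}$. In other words, $X(S)$ is obtained from $X(S')$ by attaching the cylinder
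$$X_{I_1}\times[0,1]\times N_{I_3}$$
along its two ends.

Collapse $N_A$ and apply Section~\ref{vk} with $Y=X_{I_1}\times N_{I_3}$ and $y=(I_1\dn,I_3\dn)$. The new generator is $[e_I]=I$. By Lemma~\ref{contractible}, the loops $\gamma$ generate $\pi_1(Y,y)$. Writing $I_2=\{i<j\}$, we get the relations
$$[\gamma\times ji\,I_3\dn]\cdot I=I\cdot[\gamma\times ij\,I_3\dn].$$
By Lemma~\ref{tail}, both classes in brackets are equal to $[\gamma\times w]$ in $G(S')$.
\end{proof}

Since $G(\emptyset)$ is trivial, induction on $|S|$ gives

\begin{cor}\label{generation}
If $S$ is closed, then $G(S)$ is generated by $S$.
\end{cor}

\section{The presentation by crossing types}

\subsection{Generators}\label{gens}
Let $z=z_1\cdots z_k$ be an ordering of a set $B$. Denote by $t(z)$ the path in $X_B$ from $B\dn$ to $z$ that moves $z_1$ leftwards to the first place, then $z_2$ to the second place, and so on. While $z_r$ moves, the letters $z_{r+1},\ldots,z_k$ stand in decreasing order. Each letter that it passes is greater than $z_r$ and than all the letters to the right of that crossing. Hence
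\begin{itemize}
\item[(a)] $t(z)$ lies in $N_B$;
\item[(b)] two letters that stand in decreasing order in $z$ do not cross in $t(z)$.
\end{itemize}
For an essential crossing type $K$ on $B$, let $K^-$ and $K^+$ be the initial and the terminal vertex of $e_K$. By (a), the loop
$$\gamma_K=t(K^-)\cdot e_K\cdot t(K^+)^{-1}$$
has class $K$ in $\pi_1(X_B/N_B)$. By Corollary~\ref{generation}, applied to the set of all essential types on $B$, these loops generate $\pi_1(X_B,B\dn)$.

\subsection{Relations}

\begin{proof}[Proof of Theorem~\ref{main}]
List the essential crossing types $I$ on $A=\{1,\ldots,n\}$ so that $|I_1|$ never decreases. Each initial segment of the list is closed, and its last term is maximal in it. So Lemma~\ref{step} leads, one type at a time, from the trivial group to $\PP_n$.

Consider the step that adds $I$ to the set $S'$ of earlier types, and take the loops $\gamma_K$ as generators of $\pi_1(X_{I_1},I_1\dn)$. The step adds the generator $I$ and one relation for each essential type $K$ on $I_1$, that is, for each essential double crossing type
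$$J=(K_1,K_2,K_3,I_2,I_3)$$
with $J_{[2]}=I$. The type $J_{[1]}$ is essential and $J_{[1]}\prec I$, so $J_{[1]}\in S'$. The edges $e_K\times w$ and $e_{J_{[1]}}$ differ only to the right of their crossing, so $[e_K\times w]=J_{[1]}$ by Lemma~\ref{tail}. Thus the relation says that $J_{[2]}$ commutes with the element
\begin{equation}\label{relator}
[t(K^-)\times w]\cdot J_{[1]}\cdot[t(K^+)\times w]^{-1}\in G(S').
\end{equation}

It remains to write the outer factors without using $J_{[1]}$ and $J_{[2]}$. Let $T$ be the set of essential types $L$ on $A$ such that
\begin{equation}\label{T}
L\prec J_{[2]}\qquad\text{and}\qquad L\not\succeq J_{[1]}.
\end{equation}
It is a closed subset of $S'$ that contains neither $J_{[1]}$ nor $J_{[2]}$. The type $L$ of any edge of $t(K^\pm)\times w$ satisfies \eqref{T}. Indeed, $L_1\cup L_2\subseteq I_1$ by construction. If $L=J_{[1]}$, then $t(K^\pm)$ has an edge of the essential type $K$, contrary to (a). If $L\succ J_{[1]}$, then two letters of $K_3$ cross in $t(K^\pm)$, contrary to (b).

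Therefore the paths $t(K^-)\times w$ and $t(K^+)\times w$ lie in $X(T)$. By Corollary~\ref{generation}, their classes in $G(T)$, and hence in $G(S')$, are given by words $u_J$ and $v_J$ in the elements of $T$. The element \eqref{relator} is then $u_J\,J_{[1]}\,v_J^{-1}$.
\end{proof}

\subsection{Formulas for the words}
Write $\langle B\,|\,i,j\rangle$ for the crossing type with $I_1=B$ and $I_2=\{i,j\}$ if it is essential, and for the empty word otherwise. For an ordering $z=z_1\cdots z_k$ of a set $B\subseteq\{1,\ldots,n\}$, put
\begin{align*}
W(z)&=\prod_{r=k,\ldots,1}\ \prod_{i}\ \bigl\langle\{z_s : s<r,\ z_s>i\}\,\big|\,i,z_r\bigr\rangle,\\
E(z\,|\,a,b)&=W(z)^{-1}\,\langle B\,|\,a,b\rangle\,W(z)\qquad (a,b\notin B),\\
U(z)&=\prod_{r=1,\ldots,k}\ \prod_{j}\ E\bigl(z_1\cdots z_{r-1}\,\{z_s : s>r,\ z_s>j\}\dn\,\big|\,z_r,j\bigr).
\end{align*}
Here $i$ runs in decreasing order over the letters that precede $z_r$ in $z$ and are smaller than $z_r$, while $j$ runs in increasing order over the letters that follow $z_r$ and are greater than $z_r$.

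\begin{cor}
If $J_2=\{a<b\}$, then in Theorem~\ref{main} one may take
$$u_J=U(J_1\dn\,ba\,J_3\dn),\qquad v_J=U(J_1\dn\,ab\,J_3\dn).$$
\end{cor}

\begin{proof}
Consider an edge $z\times\{i,j\}\times x$ whose type $L$ satisfies \eqref{T}, where $z=z_1\cdots z_k$. Let $p$ be the path from $L_1\dn$ to $z$ that moves $z_k$ rightwards to the last place, then $z_{k-1}$ to the place before it, and so on. The conditions \eqref{T} pass from $L$ to all smaller types, so the strip of squares $p\times\{i,j\}\times x$ lies in $X(T)$. The letters to the left of each crossing of $p$ are in decreasing order. By Lemma~\ref{tail}, both sides of the strip parallel to $p$ therefore have class $W(z)$, and the initial edge of the strip has class $\langle L_1\,|\,i,j\rangle$. So its final edge $z\times\{i,j\}\times x$ has class $E(z\,|\,i,j)$ in $G(T)$, and this word involves only elements of $T$. The product of these words along $t(K^\pm)\times w$ is $U(K^\pm)$.
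\end{proof}

The use of two sorting paths, one from each end, is modelled on the left and right forests of \cite{GS}.

For $n=6$, an essential $J$ has $J_1=\emptyset$, $J_2=\{a,b\}$ and $J_3=\{c\}$ with $a<b<c$. The formulas give
$$u_J=\langle\emptyset\,|\,b,c\rangle\,\langle \{b\}\,|\,a,c\rangle,\qquad
v_J=\langle \{c\}\,|\,a,b\rangle\,\langle\emptyset\,|\,a,c\rangle\,\langle \{a\}\,|\,b,c\rangle,$$
in agreement with the computation in \cite{M}.

\subsection{Cohomology and minimality}
Opposite sides of a square in $X_A$ have the same type and parallel orientations. So counting the edges of type $I$ in a loop, with signs, defines a homomorphism $c_I\colon\PP_n\to\Z$. For essential $I$ these are Baryshnikov's classes, up to the convention for signs. They vanish on the edges of $N_A$, and $e_L$ has type $L$, so $c_I(L)=\delta_{I,L}$. Thus the generators form the basis of $H_1(\PP_n,\Z)$ dual to the classes $c_I$, and their number is minimal.

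The number of relations in any presentation is at least the rank of $H_2(\PP_n,\Z)$ \cite[II.5]{Br}. This rank is known \cite{BW,B}, but it can also be read off from Lemma~\ref{step}. Deleting the letters outside $I_1$ retracts $X(S')$ onto $X_{I_1}\times w$, so $\pi_1X_{I_1}$ embeds in $G(S')$. Hence $G(S)$ is an HNN extension of $G(S')$ in which the two embeddings coincide, and its Mayer--Vietoris sequence \cite[VII.9]{Br} gives an exact sequence
$$0\to H_2(G(S'),\Z)\to H_2(G(S),\Z)\to H_1(\pi_1X_{I_1},\Z)\to 0.$$
By the previous paragraph, the last group is free abelian on the essential crossing types on $I_1$. Summing over $I$, we find that the rank of $H_2(\PP_n,\Z)$ is the number of essential double crossing types. So the number of relations is minimal as well.

\end{document}
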